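\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\FR}{\mathrm{FR}}
\newcommand{\FL}{\mathrm{FL}}
\newcommand{\FG}{\mathrm{FG}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Partial actions and one-variable equations]{Partial actions and one-variable equations in free inverse and free restriction monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

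\begin{abstract}
We prove that it is undecidable whether a single equation in one unknown has a solution in the free inverse monoid of rank two. This settles the one-variable problem left open by Deis, Meakin and S\'enizergues and by Diekert, Martin, S\'enizergues and Silva, and brings Rozenblat's undecidability theorem down to the least possible number of unknowns and of equations. The same holds for free restriction and free left restriction monoids. We give a condition on the partial action underlying a proper extension which makes one-variable systems undecidable in that extension. We also show that the one-variable systems over a free inverse monoid of rank at least two that have a prescribed solution set in the free group form a decidable class precisely when this set is finite.
\end{abstract}

\maketitle

\section{Introduction}

The free inverse monoid $\FI(A)$ is the most general monoid of partial bijections generated by a set $A$ and the inverses of its elements. It contains the free monoid $A^*$, and its maximum group image is the free group $\FG(A)$. By the work of Scheiblich \cite{Sch} and Munn \cite{Munn}, its elements are finite birooted trees, so that its word problem is decidable. The free restriction monoid and the free left restriction monoid, also known as the free ample and the free left ample monoid, are submonoids of $\FI(A)$, see \cite{F,FGG,GG}.

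Solvability of equations is decidable in free monoids and in free groups, by the theorems of Makanin \cite{Mak1,Mak2}. In contrast, Rozenblat \cite{Roz} proved that solvability of finite systems of equations in several unknowns is undecidable in $\FI(A)$ if $|A|\geq 2$. Equations in one unknown are usually much more tractable. Over a free monoid they can be solved in linear time \cite{Jez}. Over a free group their solution sets have an explicit description \cite{Appel,CR,Lor}, which can be found in polynomial time \cite{BGM}.

One-variable equations in $\FI(A)$ were taken up by Deis, Meakin and S\'enizergues \cite{DMS}. They showed that one can decide whether a given solution of a system in $\FG(A)$ lifts to a solution in $\FI(A)$, and deduced that solvability is decidable for certain classes of one-variable equations. Diekert, Martin, S\'enizergues and Silva \cite{DMSS} solved the lifting problem in exponential time, using the results of Baader and Narendran \cite{BN} on language equations. They also extended decidability to one-variable systems that contain a so-called unbalanced equation. Both works leave open whether solvability of arbitrary one-variable equations is decidable, and to the best of our knowledge this has remained open since.

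Here we show that it is not. For every recursively enumerable set $K\subseteq\N$ we construct equations $E_m$, $m\in\N$, in one unknown and with coefficients in $\FI(\{a,b\})$, such that $E_m$ is solvable if and only if $m\in K$. They differ from one another only in the exponents of some powers of $a$, so the number of occurrences of the unknown is fixed. They involve only the multiplication and the operation $s\mapsto ss^{-1}$, and serve equally for free restriction and free left restriction monoids.

We state our general criterion in the setting of the work of Dokuchaev, Khrypchenko and Kudryavtseva \cite{DKK}, which extends \cite{CG,KL,PR}. There a proper extension of a restriction semigroup is recovered from a partial action on its semilattice of projections, and equivariant maps of semilattices give rise to morphisms of extensions. In $\FI(A)$, as in any such extension, one unknown consists of two pieces of data: a projection and an element which moves projections. A suitable equivariant map turns the former into a finite set of integers and the latter into a translation by an unknown amount. The set can then store a computation of a Turing machine, row after row, while the translation leads from each row to the next one. Two devices are borrowed from elsewhere. Comparing symbols one row apart in a computation written on a line goes back at least to Meyer and Stockmeyer \cite{MS}. Storing several sets of numbers in the residue classes of one set was used by Je\.z and Okhotin \cite{JO} for a different kind of equation.

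The paper is organized as follows. In Section \ref{s:prelim} we recall partial action products and introduce the equivariant maps we need, called markings. In Section \ref{s:positive} we represent recursively enumerable sets by systems of positive conditions on finite sets of integers. In Section \ref{s:systems} we translate these into one-variable systems, and prove undecidability for every proper extension with a suitable marking (Theorem \ref{th:systems}). In Section \ref{s:single} we merge such a system over $\FI(A)$ into one equation and obtain the main result, Theorem \ref{th:main}. Finally, in Section \ref{s:dichotomy} we prove that undecidability occurs over every infinite solution set of a one-variable system in the free group (Theorem \ref{th:dichotomy}).

\section{Preliminaries}\label{s:prelim}

Throughout, $\N=\{0,1,2,\dots\}$, and $[i,j]$ denotes an interval of integers.

\subsection{Restriction semigroups and equations}
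A {\em left restriction semigroup} is a semigroup with a unary operation $^+$ such that
$$
x^+x=x,\quad x^+y^+=y^+x^+,\quad (x^+y)^+=x^+y^+,\quad (xy)^+x=xy^+.
$$
A {\em restriction semigroup} has, in addition, an operation $^*$ subject to the dual identities and to $(x^+)^*=x^+$, $(x^*)^+=x^*$. Morphisms preserve all the operations. The elements $s^+$, $s\in S$, are called {\em projections}. They form a semilattice $P(S)$, in which $e\leq f$ means $e=ef$. Every inverse semigroup is a restriction semigroup with $s^+=ss^{-1}$ and $s^*=s^{-1}s$.

A {\em one-variable equation} over $S$ is an equality of two terms built from an unknown $x$ and elements of $S$ by means of the operations of $S$. These include inversion if $S$ is regarded as an inverse semigroup. A {\em system} is a finite set of equations. If the terms $p$ and $q$ are products of terms of the form $t^+$, we write the equation $p=pq$ as $p\leq q$. A factor with exponent $0$ is understood to be absent.

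\subsection{Proper extensions and their markings}
A surjective morphism $\psi\colon T\to S$ of restriction semigroups is {\em proper} if $\psi(s)=\psi(t)$ implies $st^*=ts^*$ and $t^+s=s^+t$. In this case $T$ is called a {\em proper extension} of $S$.

\begin{theorem}[{\cite[Section 4]{DKK}}]\label{th:DKK}
Let $\psi\colon T\to S$ be a proper morphism. For each $s\in S$ the rule $\varphi_s(e)=(te)^+$, where $t\in\psi^{-1}(s)$ and $e\leq t^*$, defines an order isomorphism between order ideals of $P(T)$. The map $t\mapsto (t^+,\psi(t))$ is an isomorphism of $T$ onto the partial action product
$$
P(T)\rtimes S=\{(e,s)\in P(T)\times S\colon e\in\operatorname{ran}\varphi_s,\ \psi(e)=s^+\},
$$
whose operations are
$$
(e,s)(f,t)=(\varphi_s(\varphi_s^{-1}(e)f),st),\quad (e,s)^+=(e,s^+),\quad (e,s)^*=(\varphi_s^{-1}(e),s^*).
$$
\end{theorem}

A group $G$ acts by left translations on the semilattice $\Fin(G)$ of its finite subsets under union. We denote the resulting inverse monoid $\Fin(G)\rtimes G$ by $L(G)$. Thus
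$$
(X,g)(Y,h)=(X\cup gY,gh),\quad (X,g)^+=(X,1),\quad (X,g)^*=(g^{-1}X,1).
$$
Note that $(X,1)\leq (Y,1)$ if and only if $Y\subseteq X$. For $G=\Z$ we use additive notation.

\begin{definition}
Let $\psi$ and $\varphi$ be as in Theorem \ref{th:DKK} and let $G$ be a group. A {\em marking} of $T$ in $G$ consists of a morphism $\chi\colon S\to G$ and a map $\mu\colon P(T)\to\Fin(G)$ such that:
\begin{enumerate}
\item[(MK1)] $\mu(ef)=\mu(e)\cup\mu(f)$ for all $e,f\in P(T)$;
\item[(MK2)] $\mu(\varphi_s(e))=\chi(s)\mu(e)$ for all $s\in S$ and $e\in\operatorname{dom}\varphi_s$.
\end{enumerate}
If $S=G$ and $\chi$ is the identity map, we refer to $\mu$ itself as a marking.
\end{definition}

The next lemma is a variant of the passage from morphisms of partial actions to morphisms of extensions in \cite[Section 6]{DKK}.

\begin{lemma}\label{lem:marking}
If $(\chi,\mu)$ is a marking, then $\nu(t)=(\mu(t^+),\chi\psi(t))$ defines a morphism $\nu\colon T\to L(G)$.
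\end{lemma}

\begin{proof}
We identify $T$ with $P(T)\rtimes S$, so that $\nu(e,s)=(\mu(e),\chi(s))$. By (MK2) we have $\mu(\varphi_s^{-1}(e))=\chi(s)^{-1}\mu(e)$ for $e\in\operatorname{ran}\varphi_s$. As $\chi$ maps projections to $1$, it follows that $\nu$ preserves $^*$ and $^+$. It preserves the multiplication because
$$
\mu(\varphi_s(\varphi_s^{-1}(e)f))=\chi(s)\bigl(\chi(s)^{-1}\mu(e)\cup\mu(f)\bigr)=\mu(e)\cup\chi(s)\mu(f). \qedhere
$$
\end{proof}

\subsection{Free objects}
The finite subtrees of the Cayley graph of $\FG(A)$ that contain the vertex $1$ form a semilattice under union. The group $\FG(A)$ acts partially on it: an element $g$ acts by left translation on the trees containing $g^{-1}$. The corresponding partial action product is $\FI(A)$ \cite{Munn,Sch}. It consists of the pairs $(\Gamma,g)$, where $\Gamma$ is such a tree and $g$ is a vertex of $\Gamma$, and
$$
(\Gamma,g)(\Gamma',h)=(\Gamma\cup g\Gamma',gh),\qquad (\Gamma,g)^+=(\Gamma,1).
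$$
A reduced word $g$ is identified with the pair formed by the path from $1$ to $g$ and the vertex $g$. The free restriction monoid $\FR(A)$ consists of the pairs with $g\in A^*$ \cite{FGG}. The free left restriction monoid $\FL(A)$ consists of the pairs in which all vertices of $\Gamma$ belong to $A^*$ \cite{F,GG}.

\begin{example}\label{ex:edge}
For a subgroup $H$ of $\FG(A)$, put $\FI_H=\{(\Gamma,g)\in\FI(A)\colon g\in H\}$. This is a proper extension of $H$. Let $\omega$ be an edge of the Cayley graph. Since $H$ acts freely on the edges, the sets
$$
\mu_\omega(\Gamma)=\{h\in H\colon h\omega \text{ is an edge of }\Gamma\}
$$
are finite, and $\mu_\omega$ is a marking of $\FI_H$ in $H$.
\end{example}

Let $a,b\in A$ be distinct. For integers $0\leq n\leq\ell$ and $I\subseteq[0,\ell]$, the {\em comb} $[I,n,\ell]$ is the element $(\Gamma,a^n)$ of $\FL(\{a,b\})$ in which $\Gamma$ consists of the path from $1$ to $a^\ell$ and the edges from $a^i$ to $a^ib$, $i\in I$. We call $\ell$ its {\em length}. We have $a=[\varnothing,1,1]$, $b^+=[\{0\},0,0]$ and
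$$
[I,n,\ell][I',n',\ell']=[I\cup(I'+n),\,n+n',\,\max(\ell,\ell'+n)],\qquad [I,n,\ell]^+=[I,0,\ell].
$$
Hence the map $[I,n,\ell]\mapsto(I,n)\in L(\Z)$ preserves the multiplication and $^+$, and
\begin{equation}\label{eq:comb_order}
[I,0,\ell]\leq[I',0,\ell']\ \Longleftrightarrow\ (I,0)\leq(I',0) \text{ and } \ell\geq\ell'.
\end{equation}

\section{Positive conditions on finite sets of integers}\label{s:positive}

An inequality between projections of $L(\Z)$ can require a number to belong to one of several sets, but it has no direct way of requiring two sets to be disjoint. We therefore describe computations without using negation. Its place is taken by the finiteness of the sets.

\begin{definition}
A {\em positive scheme} is a list of formulas $\Phi_1(j),\dots,\Phi_k(j)$, $k\geq1$, built by means of finite, possibly empty, conjunctions and disjunctions from atoms of the form
\begin{equation}\label{eq:atoms}
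j\in X_p+d+\varepsilon N,\qquad j=d+\varepsilon N,\qquad j=d+m,
\end{equation}
where $p\in[1,k]$, $d\in\Z$ and $\varepsilon\in\{0,1\}$ are constants. The scheme {\em accepts} $m\in\N$ if there are $N\in\N$ and finite sets $X_1,\dots,X_k\subseteq\N$ such that:
\begin{enumerate}
\item[(S1)] $0\in X_1$;
\item[(S2)] $\Phi_q(j)$ holds for all $q\in[1,k]$ and all $j\in X_q$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:scheme}
Every recursively enumerable set $K\subseteq\N$ is the set of numbers accepted by some positive scheme.
\end{proposition}

\begin{proof}
We take a deterministic Turing machine which recognizes $K$ on unary input, works on a tape indexed by $\N$, starts at the blank cell $1$, never visits cell $0$, and accepts on a blank cell. Recording the state in the scanned cell, we obtain a finite alphabet $\Lambda$, distinct symbols $\#,\mathsf{s},\mathsf{1},\mathsf{0},\mathsf{f}\in\Lambda$ and a map $\delta\colon\Lambda^3\to\Lambda$ with the following property. Given $m$, define $c\colon\N^2\to\Lambda$ by
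\begin{gather*}
c(t,0)=\#,\quad c(0,1)=\mathsf{s},\quad c(0,i)=\mathsf{1}\ \ (2\leq i\leq m+1),\quad c(0,i)=\mathsf{0}\ \ (i\geq m+2),\\
c(t+1,i)=\delta\bigl(c(t,i-1),c(t,i),c(t,i+1)\bigr)\quad(i\geq1).
\end{gather*}
Then $m\in K$ if and only if $c$ takes the value $\mathsf{f}$.

The sets of our scheme are named $Z_0,\dots,Z_6$ and $Y_\gamma$, $\gamma\in\Lambda$, with $Z_0$ in the role of $X_1$. We list the formulas in the form in which they appear in (S2):
\begin{align*}
j\in Z_0&\ \Rightarrow\ j\in Z_1\wedge j+2\in Z_2,\\
j\in Z_1&\ \Rightarrow\ j\in Y_{\mathsf{f}}\vee j+1\in Z_1,\\
j\in Z_2&\ \Rightarrow\ j=N\vee j+1\in Z_2,\\
j\in Z_3&\ \Rightarrow\ j=m\vee j+1\in Z_3,\\
j\in Z_4&\ \Rightarrow\ j=m\vee j-1\in Z_4,\\
j\in Z_5&\ \Rightarrow\ j=0\vee j-N\in Z_5,\\
j\in Z_6&\ \Rightarrow\ (j-1\in Z_2\wedge j+2\in Z_2)\vee j-N\in Z_6,\\
j\in Y_\gamma&\ \Rightarrow\ \Theta_\gamma(j)\vee\bigl(j\in Z_6\wedge\Xi_\gamma(j)\bigr).
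\end{align*}
Here
$$
\Xi_\gamma(j)=\bigvee_{\delta(\alpha,\beta,\beta')=\gamma}\bigl(j-N-1\in Y_\alpha\wedge j-N\in Y_\beta\wedge j-N+1\in Y_{\beta'}\bigr),
$$
and $\Theta_\gamma(j)$ is the empty disjunction except in the following four cases:
\begin{align*}
\Theta_{\#}(j)&=(j\in Z_5), & \Theta_{\mathsf{1}}(j)&=(j-2\in Z_3\wedge j-1\in Z_3\wedge j+1\in Z_2),\\
\Theta_{\mathsf{s}}(j)&=(j=1), & \Theta_{\mathsf{0}}(j)&=(j-2\in Z_4\wedge j+1\in Z_2).
\end{align*}

Suppose that the scheme accepts $m$. Since $0\in Z_0$, we have $0\in Z_1$ and $2\in Z_2$. The greatest element of $Z_2$ must be $N$, so that $N\geq2$ and $Z_2\subseteq[0,N]$. In the same way $Z_3\subseteq[0,m]$, and all elements of $Z_4$ are at least $m$. By induction on $j$, every $j\in Z_5$ is a multiple of $N$, and every $j\in Z_6$ has its remainder modulo $N$ in $[1,N-2]$. We claim that
\begin{equation}\label{eq:table}
j=tN+i\in Y_\gamma,\ \ 0\leq i<N\quad\Longrightarrow\quad c(t,i)=\gamma,
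\end{equation}
and argue by induction on $j$. Assume that $\Theta_\gamma(j)$ holds. If $\gamma=\#$, then $i=0$. In the other three cases $j<N$, so $t=0$, and we have $i=1$, $2\leq i\leq m+1$ or $i\geq m+2$ according as $\gamma$ is $\mathsf{s}$, $\mathsf{1}$ or $\mathsf{0}$. Thus $c(t,i)=\gamma$. Assume now that $j\in Z_6$ and $\Xi_\gamma(j)$ holds. Then $1\leq i\leq N-2$, and $t\geq1$ because $j-N\in\N$. The three numbers occurring in $\Xi_\gamma(j)$ are smaller than $j$. Their quotient by $N$ is $t-1$ and their remainders are $i-1$, $i$, $i+1$. The induction hypothesis and the definition of $c$ give $c(t,i)=\gamma$, which proves \eqref{eq:table}. The greatest element of $Z_1$ belongs to $Y_{\mathsf{f}}$, whence $m\in K$.

Conversely, let $c(t_0,i_0)=\mathsf{f}$. We put $N=t_0+i_0+2$ and
\begin{gather*}
Z_0=\{0\},\quad Z_1=[0,t_0N+i_0],\quad Z_2=[0,N],\quad Z_3=[0,m],\quad Z_4=[m,m+N],\\
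Z_5=\{tN\colon 0\leq t<N\},\qquad Z_6=\{tN+i\colon 0\leq t<N,\ 1\leq i\leq N-2\},\\
Y_\gamma=\{tN+i\colon t,i\in\N,\ t+i<N,\ c(t,i)=\gamma\}.
\end{gather*}
The conditions on $Z_0,\dots,Z_6$ hold by inspection. Let $j=tN+i\in Y_\gamma$, with $t,i$ as in the definition of $Y_\gamma$. If $t=0$ or $i=0$, then $\Theta_\gamma(j)$ holds. Otherwise $j\in Z_6$, and $\Xi_\gamma(j)$ holds because $(t-1)+(i+1)<N$. Hence the scheme accepts $m$.
\end{proof}

\section{One-variable systems over proper extensions}\label{s:systems}

From now on we fix a recursively enumerable set $K\subseteq\N$ and a positive scheme $\Phi_1,\dots,\Phi_k$ which accepts exactly the elements of $K$.

\subsection{Storing several sets in one}
We put
$$
r_q=2q+1\ \ (1\leq q\leq k),\quad R=\{0,1,r_1,\dots,r_k\},\quad J=2k+2,\quad M=2J,\quad W=R+M\N.
$$
The set $R$ lies in $[0,J-1]$, and $0,1$ are its only consecutive elements. Therefore:
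\begin{enumerate}
\item[(W1)] if $i\in W$ and $i+1\in W$, then $i\in M\N$;
\item[(W2)] $W\cap(W+C)=\varnothing$ whenever $C\equiv J \pmod M$.
\end{enumerate}

The sets $X_q$ will be stored in one set $I\subseteq W$, with $X_q$ occupying the residue class of $r_q$. The classes of $0$ and $1$ serve to recognize the residue of an element of $I$ by a positive condition. Let $\Psi_{r_q}(i)$ be obtained from $\Phi_q(j)$ by replacing the atoms \eqref{eq:atoms} by
$$
i\in I+(r_q-r_p+Md)+\varepsilon n,\qquad i=(r_q+Md)+\varepsilon n,\qquad i=(r_q+Md)+Mm,
$$
respectively. If $n=MN$ and $X_p=\{j\in\Z\colon Mj+r_p\in I\}$ for all $p$, then, atom by atom,
\begin{equation}\label{eq:translation}
\Psi_{r_q}(Mj+r_q)\ \Longleftrightarrow\ \Phi_q(j).
\end{equation}
Let $\Psi_0(i)$ and $\Psi_1(i)$ be the empty conjunction, and put
$$
\Psi(i)=\bigvee_{r\in R}\bigl(i-r\in I\wedge i-r+1\in I\wedge\Psi_r(i)\bigr).
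$$
By distributivity we write $\Psi(i)$ as a finite conjunction of {\em clauses}, each of which is a disjunction of atoms of the form
\begin{equation}\label{eq:atoms2}
i\in I+c+\varepsilon n,\qquad i=c+\varepsilon n,\qquad i=c+Mm,
\end{equation}
where $c\in\Z$ and $\varepsilon\in\{0,1\}$ do not depend on $m$.

\subsection{The system $\Sigma_m(u,e)$}
We fix a positive integer $C\equiv J\pmod M$ such that $C+c>0$ for all constants $c$ in the clauses. Let $u$ be an element and $e$ a projection of a restriction semigroup. To an atom $\alpha$ of one of the three kinds \eqref{eq:atoms2} we assign the term $\tau_\alpha$ given, respectively, by
$$
x^{\varepsilon}u^{C+c}x,\qquad x^{\varepsilon}u^{C+c}e,\qquad u^{C+c+Mm}e.
$$
The system $\Sigma_m(u,e)$ consists of the following inequalities in the unknown $x$:
\begin{enumerate}
\item[(E1)] $\prod_{r\in R}(u^re)^+(u^{M+r-\theta(r)}x)^+\leq x^+$, for each map $\theta\colon R\to\{0,1\}$;
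\item[(E2)] $x^+\leq(u^{r_1}e)^+(xe)^+(xue)^+$;
\item[(E3)] $(u^{C+J}x)^+\prod_{\alpha\in\Delta}\tau_\alpha^+\leq(u^Cx)^+$, for each clause $\Delta$ of $\Psi$.
\end{enumerate}
We write $\Sigma_m^{\Z}$ for this system over $L(\Z)$ with $u=(\varnothing,1)$ and $e=(\{0\},0)$.

\begin{lemma}\label{lem:meaning}
An element $(I,n)\in L(\Z)$ is a solution of $\Sigma_m^{\Z}$ if and only if the following conditions hold:
\begin{enumerate}[(1)]
\item for each $i\in I\setminus R$ there is $r\in R$ such that $i-M-r\in I$ and $i-M-r+1\in I$;
\item $r_1$, $n$ and $n+1$ belong to $I$;
\item $\Psi(i)$ holds for all $i\in I$.
\end{enumerate}
Moreover, condition (1) implies that $I\subseteq W$.
\end{lemma}

\begin{proof}
The inequality (E1) for $\theta$ says that for each $i\in I\setminus R$ there is $r\in R$ with $i-M-r+\theta(r)\in I$. This follows from (1). If (1) fails at $i$, we can choose each $\theta(r)$ so that $i-M-r+\theta(r)\notin I$, and then (E1) fails for this $\theta$. Hence the inequalities (E1) together are equivalent to (1). The right-hand side of (E2) has first coordinate $I\cup\{r_1,n,n+1\}$, so (E2) is equivalent to (2).

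Assume (1), and suppose that $i$ is the least element of $I\setminus W$. Then $i\notin R$. The two numbers provided by (1) are smaller than $i$ and thus lie in $W$. By (W1) we get $i-M-r\in M\N$, so that $i\in W$, a contradiction. Therefore $I\subseteq W$.

It remains to show that, when $I\subseteq W$, the inequalities (E3) together are equivalent to (3). For an atom $\alpha$ let $D_\alpha$ be the set of integers which satisfy it. The first coordinate of $\tau_\alpha$ is $D_\alpha+C$ or $I\cup(D_\alpha+C)$. So (E3) says that $I+C$ is covered by the sets $D_\alpha+C$, $\alpha\in\Delta$, together with $I+C+J$ and possibly $I$. The last two sets lie in $W$, and by (W2) they do not meet $I+C$. Hence (E3) holds if and only if every $i\in I$ satisfies the clause $\Delta$.
\end{proof}

\begin{proposition}\label{prop:sound}
If $\Sigma_m^{\Z}$ has a solution, then $m\in K$.
\end{proposition}

\begin{proof}
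Let $(I,n)$ be a solution. By Lemma \ref{lem:meaning} we have $I\subseteq W$ and $n,n+1\in I$. So $n=MN$ for some $N\in\N$, by (W1). The sets $X_q=\{j\in\Z\colon Mj+r_q\in I\}$ are finite subsets of $\N$, and $0\in X_1$ because $r_1\in I$. Let $j\in X_q$ and $i=Mj+r_q$. Since $\Psi(i)$ holds, there is $r\in R$ such that $i-r,i-r+1\in I$ and $\Psi_r(i)$ holds. By (W1) we have $r=r_q$, and \eqref{eq:translation} yields $\Phi_q(j)$. Thus the scheme accepts $m$.
\end{proof}

\begin{proposition}\label{prop:complete}
Let $m\in K$. There are $n\in\N$ and a finite non-empty set $I\subseteq\N$ such that, for every restriction semigroup $T$, all $u\in T$, $e\in P(T)$ and all $\ell\geq\max I$, the element
\begin{equation}\label{eq:solution}
(u^\ell)^+\Bigl(\prod_{i\in I}(u^ie)^+\Bigr)u^n
\end{equation}
is a solution of $\Sigma_m(u,e)$. For $u=a$ and $e=b^+$ this element is the comb $[I,n,\ell]$.
\end{proposition}

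\begin{proof}
Let $N,X_1,\dots,X_k$ satisfy (S1) and (S2). Choose $B\geq N$ such that $X_q\subseteq[0,B]$ for all $q$, and put
$$
n=MN,\qquad I=\{Mj,\,Mj+1\colon 0\leq j\leq B\}\cup\bigcup_{q=1}^k(MX_q+r_q).
$$
Condition (2) of Lemma \ref{lem:meaning} is clear. Each $i\in I$ has the form $Mj+r$ with $j\in[0,B]$ and $r\in R$. This $r$ witnesses condition (1) if $j\geq1$, and it witnesses $\Psi(i)$ in view of \eqref{eq:translation}. Hence $(I,n)$ is a solution of $\Sigma_m^{\Z}$.

Consider first $T=\FR(\{a,b\})$, $u=a$ and $e=b^+$. As $\ell\geq n$, the element \eqref{eq:solution} is $[I,n,\ell]$. By \eqref{eq:comb_order} it is enough to check that, in each inequality, the left-hand side is at least as long as the right-hand side. In (E1) the right-hand side has length $\ell$, and the left-hand side has length at least $M-1+\ell$. In (E2) both sides have length $\ell$, since $r_1,n+1\leq\ell$. In (E3) the right-hand side has length $C+\ell$, and the left-hand side has length at least $C+J+\ell$.

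For arbitrary $T$, $u$ and $e$, we adjoin an identity to $T$ and apply the morphism from $\FR(\{a,b\})$ given by $a\mapsto u$, $b\mapsto e$.
\end{proof}

\subsection{A criterion for undecidability}

\begin{theorem}\label{th:systems}
Let $\psi\colon T\to S$ be a proper morphism and $(\chi,\mu)$ a marking of $T$ in a group $G$. Let $u\in T$ and $e\in P(T)$ be such that $\chi\psi(u)$ has infinite order, $\mu(u^+)=\varnothing$ and $\mu(e)=\{1\}$. Then $\Sigma_m(u,e)$ has a solution in $T$ if and only if $m\in K$. Consequently, solvability in $T$ of one-variable systems with coefficients $u$ and $e$ is undecidable.
\end{theorem}

\begin{proof}
If $m\in K$, we apply Proposition \ref{prop:complete}. Conversely, let $x$ be a solution and let $\nu$ be the morphism of Lemma \ref{lem:marking}. Then $\nu(u)=(\varnothing,g)$, where $g$ has infinite order, and $\nu(e)=(\{1\},1)$. Put $\nu(x)=(Z,h)$. Any of the inequalities (E1) gives
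\begin{equation}\label{eq:descent}
Z\subseteq\gen{g}\cup\bigcup_{c>0}g^cZ.
\end{equation}
Suppose that $z\in Z\setminus\gen{g}$. As $Z$ is finite, there is a least integer $i$ with $g^iz\in Z$, and this element contradicts \eqref{eq:descent}. Thus $Z\subseteq\gen{g}$. By (E2) we have $h\in Z$. It follows that $\nu(x)$ belongs to $L(\gen{g})\simeq L(\Z)$ and yields a solution of $\Sigma_m^{\Z}$. By Proposition \ref{prop:sound}, $m\in K$. For the last claim, take $K$ to be non-recursive.
\end{proof}

\begin{corollary}\label{cor:examples}
Solvability of one-variable systems is undecidable in:
\begin{enumerate}[(1)]
\item the Margolis--Meakin expansion of an $A$-generated group $G$, provided that $|A|\geq2$ and some generator has infinite order;
\item the free $F$-inverse monoid of any non-zero rank.
\end{enumerate}
\end{corollary}

\begin{proof}
Both monoids consist of pairs $(\Gamma,g)$, where $\Gamma$ is a finite subgraph of a Cayley graph containing $1$ and $g$, with the same operations as in $\FI(A)$. They are proper extensions of the respective groups. In (1) the graphs are the connected ones \cite{MM}. Let $a\in A$ have infinite order and let $b\in A\setminus\{a\}$. We take $u=a$, $e=b^+$ and let $\mu(\Gamma)$ be the set of initial vertices of the edges of $\Gamma$ labelled by $b$. In (2) the group is free and the graphs need not be connected \cite{AKS}. For a generator $a$ we take $u=(\Gamma_0,a)$, where $\Gamma_0$ has vertices $1,a$ and no edges, and $e=a^+$. We let $\mu(\Gamma)$ be the set of initial vertices of the edges labelled by $a$. In both cases Theorem \ref{th:systems} applies.
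\end{proof}

\section{Single equations over free objects}\label{s:single}

In this section $a$ and $b$ are distinct elements of $A$. We merge the inequalities of $\Sigma_m(a,b^+)$ into one equation by moving them to different branches of the Cayley graph. The tree of an unknown element may reach from one branch into another, so we have to show that the inequalities do not interfere.

\subsection{A free subgroup}
We list the inequalities of $\Sigma_m(a,b^+)$ as $p_\kappa\leq q_\kappa$, $1\leq\kappa\leq s$, in such a way that the first two are of type (E1). The number $s$ does not depend on $m$. Put $h_\kappa=b^\kappa ab^\kappa$ for $0\leq\kappa\leq s$, so that $h_0=a$. Let $H$ be the subgroup of $\FG(A)$ generated by $h_0,\dots,h_s$, and let $\omega$ be the edge from $1$ to $b$. By Example \ref{ex:edge} and Lemma \ref{lem:marking}, the marking $\mu_\omega$ induces a morphism $\nu\colon\FI_H\to L(H)$.

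\begin{lemma}\label{lem:free}
The group $H$ is freely generated by $h_0,\dots,h_s$. Furthermore, $\nu(a)=(\varnothing,a)$, $\nu(b^+)=(\{1\},1)$ and $\nu(h_\kappa)=(\{1\},h_\kappa)$ for $1\leq\kappa\leq s$.
\end{lemma}

\begin{proof}
Consider a non-empty reduced word in the $h_\kappa$. The middle letters $a^{\epsilon}$ and $a^{\eta}$ of consecutive factors $h_\kappa^{\epsilon}h_\lambda^{\eta}$, where $\epsilon,\eta=\pm1$, are separated by $b^{\epsilon\kappa+\eta\lambda}$. If $\eta=-\epsilon$, then $\kappa\neq\lambda$ and this power is non-trivial. So no middle letter cancels. It follows that the generators are free and that $H$ contains no non-trivial power of $b$.

The values of $\nu(a)$ and $\nu(b^+)$ are immediate. The edges labelled by $b$ on the path from $1$ to $h_\kappa$ start at the vertices $b^i$ and $h_\kappa b^{i-\kappa}$, $0\leq i<\kappa$. Only the vertex $1$ among them belongs to $H$.
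\end{proof}

\subsection{The equation $E_m$}
Let $E_m$ be the equation
$$
(h_1p_1)^+\cdots(h_sp_s)^+\,(xa)^+\,ax\ =\ (h_1p_1q_1)^+\cdots(h_sp_sq_s)^+\,(ax)^+\,xa.
$$
It is built from $x$, $a$ and $b$ by the multiplication and $^+$. It depends on $m$ only through factors $a^{Mm}$ in fixed positions.

\begin{theorem}\label{th:main}
For every $m\in\N$ the following statements are equivalent:
\begin{enumerate}[(1)]
\item $m\in K$;
\item $E_m$ has a solution in $\FL(\{a,b\})$;
\item $E_m$ has a solution in $\FI(A)$.
\end{enumerate}
Consequently, if $|A|\geq2$, solvability of a single one-variable equation is undecidable in each of the monoids $\FI(A)$, $\FR(A)$ and $\FL(A)$, even for equations with a fixed number of occurrences of the unknown.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) Let $x=[I,n,\ell]$ be a comb provided by Proposition \ref{prop:complete}. Then $p_\kappa=p_\kappa q_\kappa$ for all $\kappa$. The elements $(xa)^+ax$ and $(ax)^+xa$ have the same tree, namely the union of the trees of $ax$ and $xa$, and the same second coordinate $a^{n+1}$. Thus $x$ is a solution of $E_m$.

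The implication (2) $\Rightarrow$ (3) is trivial.

(3) $\Rightarrow$ (1) Let $x=(\Gamma,g)$ be a solution. Comparing the second coordinates we get $ag=ga$, so $g=a^n$ for some $n\in\Z$. Hence $x\in\FI_H$, and we may put
$$
\nu(x)=(Z,a^n),\qquad \nu(p_\kappa)=(P_\kappa,1),\qquad\nu(q_\kappa)=(Q_\kappa,1),
$$
the terms being evaluated at $x$. Since $p_\kappa$ and $q_\kappa$ are built from $x$, $a$ and $b^+$, we have
\begin{equation}\label{eq:support}
P_\kappa\cup Q_\kappa\subseteq\gen{a}\cup\gen{a}Z\qquad(1\leq\kappa\leq s).
\end{equation}
The form of (E1) shows that
\begin{equation}\label{eq:first_two}
Q_\kappa=Z\quad\text{and}\quad P_\kappa\subseteq\gen{a}\cup\bigcup_{c>0}a^cZ\qquad(\kappa=1,2).
\end{equation}
Applying $\nu$ to $E_m$ and using Lemma \ref{lem:free}, we obtain
\begin{equation}\label{eq:merged}
h_\kappa Q_\kappa\subseteq\{1\}\cup Z\cup aZ\cup\bigcup_{\lambda=1}^s h_\lambda P_\lambda\qquad(1\leq\kappa\leq s).
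\end{equation}

We claim that $Z\subseteq\gen{a}$. We write each $w\in H$ as a reduced word in $a,h_1,\dots,h_s$ and let $|w|$ be the number of its letters other than $a^{\pm1}$. Note that $|a^iw|=|w|$ for all $i\in\Z$. Suppose that the claim fails, so that $t=\max\{|w|\colon w\in Z\}\geq1$. Since $Z$ is finite, we can choose $w\in Z$ such that $|w|=t$ and $a^{-c}w\notin Z$ for all $c>0$. We then choose $\kappa\in\{1,2\}$ such that $w$ does not begin with $h_\kappa^{-1}$.

By \eqref{eq:first_two}, the element $h_\kappa w$ lies in the left-hand side of \eqref{eq:merged}. Because $|h_\kappa w|=t+1$, it does not lie in $\{1\}\cup Z\cup aZ$. If $\lambda\neq\kappa$, then $|h_\lambda^{-1}h_\kappa w|=t+2$, so $h_\kappa w\notin h_\lambda P_\lambda$ by \eqref{eq:support}. Finally, $h_\kappa w\notin h_\kappa P_\kappa$ by \eqref{eq:first_two} and the choice of $w$. This contradicts \eqref{eq:merged} and proves the claim.

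It now follows from \eqref{eq:support} that all the sets $P_\kappa$ and $Q_\kappa$ lie in $\gen{a}$. The cosets $\gen{a},h_1\gen{a},\dots,h_s\gen{a}$ are pairwise disjoint, so \eqref{eq:merged} gives $Q_\kappa\subseteq P_\kappa$ for every $\kappa$. Therefore $(Z,a^n)\in L(\gen{a})\simeq L(\Z)$ yields a solution of $\Sigma_m^{\Z}$, and $m\in K$ by Proposition~\ref{prop:sound}.

The last statement follows by taking $K$ to be non-recursive, since $\FL(\{a,b\})\subseteq\FL(A)\subseteq\FR(A)\subseteq\FI(A)$.
\end{proof}

\begin{corollary}\label{cor:rank}
Let $A$ be a finite non-empty set and let $T$ be $\FI(A)$, $\FR(A)$ or $\FL(A)$. The set of solvable one-variable equations over $T$ is recursive if $|A|=1$. If $|A|\geq2$, it is a many-one complete recursively enumerable set, and the size of a smallest solution has no computable bound in terms of the length of the equation.
\end{corollary}

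\begin{proof}
If $|A|=1$, an element of $T$ is an interval of integers containing $0$ with a distinguished point, and so is given by three integers. The set $T$ and its operations are then definable in Presburger arithmetic. This gives the well-known fact that the first-order theory of $T$ is decidable. Let $|A|\geq2$. Solvable equations can be enumerated by trying all elements of $T$, and completeness follows from Theorem \ref{th:main}. A computable bound would make the search finite.
\end{proof}

\begin{remark}
The image of $E_m$ in the free group is the equation $ax=xa$. For each particular $n$, the algorithms of \cite{DMS,DMSS} decide whether its solution $a^n$ lifts to $\FI(A)$. In our construction $n$ determines the amount of tape available to the machine, and it is the existence of a suitable $n$ that cannot be decided.
\end{remark}

\section{Systems with a prescribed set of solutions in the free group}\label{s:dichotomy}

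Let $A$ be finite with $|A|\geq2$. A set $V\subseteq\FG(A)$ is {\em algebraic} if it is the solution set of a one-variable system over $\FG(A)$. We say that a one-variable system over $\FI(A)$ {\em lies over} $V$ if its image over $\FG(A)$ has solution set $V$. We use two known results.
\begin{enumerate}
\item[(F1)] Given a system over $\FI(A)$ and a solution of its image in $\FG(A)$, it is decidable whether this solution lifts to a solution in $\FI(A)$ \cite{DMS}.
\item[(F2)] An algebraic set other than $\FG(A)$ is a finite union of sets of the form $\{fg^nh\colon n\in\Z\}$, where $f,g,h\in\FG(A)$ \cite{CR}, see also \cite{Appel,BGM,Lor}.
\end{enumerate}

\begin{theorem}\label{th:dichotomy}
Let $V\subseteq\FG(A)$ be an algebraic set. Solvability in $\FI(A)$ of the one-variable systems lying over $V$ is decidable if and only if $V$ is finite.
\end{theorem}

\begin{proof}
If $V$ is finite, we apply (F1) to each of its elements. Let $V$ be infinite, and let it be defined by the equations $w_1(x)=1,\dots,w_t(x)=1$. We regard the $w_i$ as terms over $\FI(A)$. Since $fg^nh=(fgf^{-1})^nfh$, it follows from (F2) that there are $\beta\neq1$ and $\gamma$ in $\FG(A)$ such that $\beta^n\gamma\in V$ for all $n\in\Z$. In this proof $H$ denotes the centralizer of $\beta$. It is a maximal cyclic subgroup of $\FG(A)$, and so is malnormal and of infinite index.

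Let $u=(U,\beta)$, where $U$ is the tree spanned by $1$, $\beta$ and $\gamma$. There are infinitely many $H$-orbits of edges, and only finitely many of them meet $U$. Let $U'$ be a shortest path starting at $1$ whose last edge $\omega$ lies in an orbit which does not meet $U$, and put $e=(U',1)$. By minimality, $\omega$ is the only edge of $U'$ in the orbit $H\omega$. Thus the marking $\mu_\omega$ of $\FI_H$ satisfies $\mu_\omega(u^+)=\varnothing$ and $\mu_\omega(e)=\{1\}$. Let $D$ be the vertex set of $U\cup U'$ and $d=|D|$. Writing $y$ for the term $x\gamma^{-1}$, we consider the system which consists of:
\begin{enumerate}[(i)]
\item the system $\Sigma_m(u,e)$ with $y$ substituted for the unknown;
\item the inequality $y^+\leq(yu^d)^+$;
\item the equations $w_i(x)=w_i(x)^+$, $1\leq i\leq t$.
\end{enumerate}
Parts (i) and (ii) become trivial in the free group, so this system lies over $V$. It suffices to show that it is solvable if and only if $m\in K$.

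Let $m\in K$, and let $y_0$ be the element \eqref{eq:solution} with $\ell\geq\max I$ and $\ell\geq n+d$. Its second coordinate is $\beta^n$, and its tree contains $\beta^iU$ for $0\leq i<\ell$. Hence $(y_0u^d)^+=y_0^+$. Since $U$ contains the path from $1$ to $\gamma$, we also have $y_0\gamma\gamma^{-1}=y_0$. Therefore $x=y_0\gamma$ satisfies (i) and (ii). It satisfies (iii) because its second coordinate $\beta^n\gamma$ belongs to $V$.

Conversely, let $x$ be a solution and $y=(\Gamma,g)$. By (E1), each vertex of $\Gamma$ lies in $\gen{\beta}D$ or in $\beta^c\Gamma$ for some $c>0$. If a vertex $v$ of $\Gamma$ were outside $\gen{\beta}D$, then the vertex $\beta^iv$ of $\Gamma$ with the least $i$ would violate this. So all vertices of $\Gamma$ lie in $\gen{\beta}D$. By (ii), the $d+1$ elements $g,g\beta,\dots,g\beta^d$ are vertices of $\Gamma$. Two of them lie in the same coset $\gen{\beta}v$ with $v\in D$, whence $g\beta^jg^{-1}\in\gen{\beta}$ for some $j\neq0$. As $H$ is malnormal, $g\in H$. Thus $y$ is a solution of $\Sigma_m(u,e)$ in $\FI_H$, and $m\in K$ by Theorem \ref{th:systems}.
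\end{proof}

\end{document}
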